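# Intertwining operators of local representations as eigenvectors

Claude

*Autonomous unpublished manuscript*

## Abstract

In [Maz16] Mazzoli corrected a theorem of Bai, Bonahon and Liu on local representations of the quantum Teichmüller space. He selected finite sets of intertwining operators which are affine spaces over $H_1(S;\mathbb Z_N)$ and are compatible with fusion and composition, and he showed that his selection is minimal. We give a short proof of these results. The commutant of a local representation has a monomial basis indexed by $H_1(S;\mathbb Z_N)$, and the action is multiplication by this basis. The operators selected for a diagonal exchange are the common eigenvectors of a commuting family of linear maps. The proof needs neither the classification of local representations nor the representation theory of polygons.

## Contents

Introduction · 1 Preliminaries · 2 The elementary operators · 3 The elementary relations · 4 The general definition · A Denominators

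# Introduction

Let $S$ be a punctured surface and $\Lambda(S)$ the set of its ideal triangulations. Each $\lambda\in\Lambda(S)$ carries a quantum torus $\mathcal T^q_\lambda$, its *Chekhov-Fock algebra*, and the fraction rings of these algebras are identified by coordinate changes $\Phi^q_{\lambda\lambda'}$. The resulting object is the *quantum Teichmüller space* $\mathcal T^q_S$ of [CF99], in the form given to it in [Liu09].

When $q^2$ is a primitive $N$-th root of unity, one can represent $\mathcal T^q_\lambda$ on a tensor product with one factor for each triangle. A compatible family $\rho=\{\rho_\lambda\colon\mathcal T^q_\lambda\to\mathrm{End}(V_\lambda)\}$ of such representations is a *local representation* of $\mathcal T^q_S$ [BBL07]. If $\rho$ and $\rho'$ are isomorphic, there are *intertwining operators*, that is, linear isomorphisms $L\colon V'_{\lambda'}\to V_\lambda$ with

$$(\rho_\lambda\circ\Phi^q_{\lambda\lambda'})(X')=L\,\rho'_{\lambda'}(X')\,L^{-1}\qquad\text{for all }X'\in\mathcal T^q_{\lambda'}.\tag{1}$$

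Local representations are usually reducible, so (1) does not determine $L$ up to a scalar. It was asserted in [BBL07, Theorem 20] that compatibility with composition and with the gluing of surfaces singles out one solution. Mazzoli showed that this is impossible when $H_1(S;\mathbb Z_N)\neq0$, and found the correct statement.

**Theorem** ([Maz16, Theorem 4.1]). *To every surface $S$, every pair $\rho,\rho'$ of isomorphic local representations of $\mathcal T^q_S$ and every pair $\lambda,\lambda'\in\Lambda(S)$, one can assign a non-empty set $\mathscr L^{\rho\rho'}_{\lambda\lambda'}$ with an action $(c,L)\mapsto c\cdot L$ of $H_1(S;\mathbb Z_N)$, so that the following hold.*

INTERTWINING: *the elements of $\mathscr L^{\rho\rho'}_{\lambda\lambda'}$ are linear isomorphisms satisfying (1), taken up to scalars.*

ACTION: *the action is free and transitive.*

FUSION PROPERTY: *suppose that $S,\rho,\rho',\lambda,\lambda'$ are obtained by fusion from $R,\eta,\eta',\mu,\mu'$, where $\eta$ and $\eta'$ are isomorphic, and let $\pi\colon R\to S$ be the projection. Then $\mathscr L^{\eta\eta'}_{\mu\mu'}\subseteq\mathscr L^{\rho\rho'}_{\lambda\lambda'}$, and the inclusion $j$ satisfies $j(c\cdot L)=\pi_*(c)\cdot j(L)$ for all $c\in H_1(R;\mathbb Z_N)$.*

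COMPOSITION PROPERTY: *if $L\in\mathscr L^{\rho\rho'}_{\lambda\lambda'}$ and $M\in\mathscr L^{\rho'\rho''}_{\lambda'\lambda''}$, then $LM\in\mathscr L^{\rho\rho''}_{\lambda\lambda''}$ and $(c\cdot L)(d\cdot M)=(c+d)\cdot(LM)$.*

The purpose of this paper is to give a short proof of this theorem and of the accompanying minimality statement [Maz16, Theorem 4.2].

The original proof, the only one we know, describes the operators by equivalence classes of pairs of representatives of the two representations. It relies on the classification of local representations and on that of the irreducible representations for polygons. Different ways of cutting $S$ are compared by a recursion which matches invariants along a tree. The action is defined on the factors of a composition, and must then be proved independent of several choices.

We replace all this by two observations. First, the commutant of a local representation has a basis of monomials $B(c)$, with $c\in H_1(S;\mathbb Z_N)$, which are recognized by their commutation with the generators of the triangle algebras (Lemma 1.3). The action is then multiplication by $B(c)$. Second, for a diagonal exchange these generators act on the space of intertwining maps by *commuting* operators. So they have common eigenvectors, and these are the operators to be selected (Proposition 2.2).

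From [BBL07] and [Maz16] we keep the plan of composing along diagonal exchanges and checking the relations inside polygons. The operators $B(c)$ are not new. Up to inversion they occur in [Maz16, Remark 1.19 and Lemma 4.3], where they describe the action after it has been constructed. Homology operators commuting with the Chekhov-Fock algebra go back to Kashaev [Kas98]. They, and their invariance under diagonal exchanges, are used by Ishibashi [Ish25] and by Garoufalidis and Yu [GY26] to decompose representations and invariants. Explicit intertwining operators, depending on choices of $N$-th roots, are built from the cyclic quantum dilogarithm in [BB18] and [Ish25]; we need no such formulas. Our eigenvector argument is borrowed from Clifford theory, where it shows that two irreducible representations which agree on a normal subgroup with abelian quotient differ by a character.

Apart from the definition of $\mathcal T^q_S$ and linear algebra, the only input is the classical list of relations between diagonal exchanges. Appendix A deals with the denominators of $\Phi^q_{\lambda\lambda'}$, including a degenerate case on the thrice-punctured sphere which is not considered in [Maz16].

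# 1 Preliminaries

A *surface* is obtained from a compact oriented surface, possibly disconnected, by removing finitely many points, at least one on each boundary circle. We assume that it has an ideal triangulation. Triangulations are taken up to isotopy and may have self-folded triangles. We do not number their edges, since a re-indexing only renames generators.

Throughout, $q^N=(-1)^{N+1}$ and $q^2$ is a primitive $N$-th root of unity. We omit the superscript $q$, and we write $A\doteq B$ for equality up to a non-zero scalar. Subsections 1.1 and 1.2 recall the definitions of [BBL07] and [Maz16].

## 1.1 The Chekhov-Fock algebra and its local representations

A *side* of $\lambda$ is one of the three sides of one of its triangles, oriented as the boundary of that triangle. An internal edge carries two sides, and a boundary edge carries one.

The algebra $\mathcal T_T$ of a triangle $T$ has invertible generators $Y_1,Y_2,Y_3$, attached to the sides in clockwise order, with relations $Y_iY_{i+1}=q^2Y_{i+1}Y_i$ (indices mod 3). For an edge $a$ of $\lambda$, let $X_a\in\bigotimes_T\mathcal T_T$ be the product of the $Y_s$ over the sides $s$ on $a$. If these are two sides of one triangle, the product is normalized as $q^{-1}Y_iY_{i+1}$. The $X_a^{\pm1}$ generate the *Chekhov-Fock algebra* $\mathcal T_\lambda$.

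A *local representation* $r$ of $\mathcal T_\lambda$ is a family of irreducible representations $V_T$ of the algebras $\mathcal T_T$, considered up to the rescalings

$$Y_s\mapsto u_sY_s,\qquad\text{where }\prod_{s\text{ on }a}u_s=1\text{ for every edge }a.\tag{2}$$

Each family in the class is a *representative* of $r$. We use the same letters for generators and for the operators by which they act on $V=\bigotimes_TV_T$. The operators $X_a$ depend only on $r$, and so do the $Y_s$ up to scalars. Objects attached to a second representation $r'$ carry a prime.

If $S$ is obtained from $R$ by gluing pairs of boundary edges, we say that it is obtained by *fusion*. A triangulation $\mu$ of $R$ then gives a triangulation $\lambda$ of $S$ with the same triangles, and $\mathcal T_\lambda\subseteq\mathcal T_\mu$. The fusion of a local representation of $\mathcal T_\mu$ is the local representation of $\mathcal T_\lambda$ defined by the same representative.

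## 1.2 The quantum Teichmüller space

If an edge $e$ separates two distinct triangles, these form a square. The *diagonal exchange*, or *flip*, at $e$ replaces $e$ by the other diagonal $e'$.

**Theorem 1.1.** *Any two ideal triangulations of $S$ are joined by a sequence of flips. Two sequences with the same ends are related by insertions and deletions of closed sequences of three kinds: a flip followed by its inverse; the four alternating flips in two squares without a common triangle; the five flips in a pentagon formed by three triangles.*

This is classical [Pen87], [Hat91]; for surfaces with boundary see [FST08, Section 3 and Theorem 3.10]. That reference leaves out the triangle, the once-punctured monogon and the thrice-punctured sphere, whose flip graphs are trees. The disconnected case follows by taking products.

Let $\lambda'$ be obtained from $\lambda$ by a flip at $e$. Cutting $S$ along all the other internal edges leaves a square and some triangles. The boundary edges of this cut surface are the sides $s$ not on $e$, and its coordinate change is the isomorphism of fraction rings given by

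$$X'_{e'}\mapsto X_e^{-1},\qquad Y'_s\mapsto f_s(X_e)\,Y_s,\tag{3}$$

where

$$f_s(x)=\begin{cases}1+qx&\text{if $s$ immediately precedes $e$, clockwise, in a triangle of }\lambda,\\ (1+qx^{-1})^{-1}&\text{if $s$ immediately follows }e,\\ 1&\text{if $s$ is not a side of the square.}\end{cases}$$

On $S$, and on any other fusion of the cut surface, the coordinate change is the restriction of (3). For arbitrary $\lambda,\lambda'$, the map $\Phi_{\lambda\lambda'}$ is the composite along a sequence of flips. Its independence of the sequence is what makes $\mathcal T_S$ well defined [CF99], [Liu09], [BBL07, Section 4].

Let $r,r'$ be local representations of $\mathcal T_\lambda,\mathcal T_{\lambda'}$. If $\Phi_{\lambda\lambda'}(X')=PQ^{-1}$ with $P,Q\in\mathcal T_\lambda$ and $r(Q)$ invertible, one sets $(r\circ\Phi_{\lambda\lambda'})(X')=r(P)r(Q)^{-1}$. An *intertwiner* for $(r,r')$ is a linear isomorphism $L\colon V'\to V$ such that this expression is defined and equals $Lr'(X')L^{-1}$ for all $X'\in\mathcal T_{\lambda'}$. The following basic fact is [BL07, Lemma 25]. Appendix A contains a proof which allows boundary.

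**Lemma 1.2.** *Along a sequence of flips, composites and inverses of intertwiners are intertwiners.*

A *local representation* $\rho$ of $\mathcal T_S$ is a family of local representations $\rho_\lambda$, for $\lambda\in\Lambda(S)$, any two of which admit an intertwiner. Two such families are *isomorphic* if $\rho_\lambda\cong\rho'_\lambda$ for all $\lambda$. We say that $\rho$ is obtained by *fusion* from a local representation $\eta$ of $\mathcal T_R$ if $\rho_\lambda$ is the fusion of $\eta_\mu$ whenever $\lambda$ is the fusion of $\mu$.

Each $X_e^N$ acts as a scalar $x_e$. Call $\rho$ *regular* if $x_e\neq-1$ for every flippable edge $e$ of every triangulation. Since $1+qX_e^{\pm1}$ divides $1+X_e^{\pm N}$, the operators $f_s(X_e)$ are then defined and invertible. Regularity is taken for granted in [Maz16, Subsection 2.3], and it is automatic unless a component of $S$ is a thrice-punctured sphere. We assume it in Sections 2–4, and we remove the assumption from the Existence Theorem in Appendix A.

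## 1.3 The commutant and $H_1(S;\mathbb Z_N)$

Put $H=H_1(S;\mathbb Z_N)$, and let $s\cdot c\in\mathbb Z_N$ be the intersection number of a side $s$ with $c\in H$.

**Lemma 1.3.** *Let $r$ be a local representation of $\mathcal T_\lambda$ on $V$.*

1. *Any set of operators $Y_s$ containing two from each triangle generates the algebra $\mathrm{End}(V)$.*
2. *For every $c\in H$ there is an invertible operator $B(c)$, unique up to a scalar, such that*
$$Y_s\,B(c)\,Y_s^{-1}=q^{2\,s\cdot c}\,B(c)\qquad\text{for every side }s.$$
*These operators form a basis of the commutant of $r$, and $B\colon H\to\mathrm{PGL}(V)$ is an injective homomorphism.*
3. *Let $D$ be a set of edges which cuts $S$ into polygons. A class $c$ is determined by the numbers $s\cdot c$ for $s$ on $D$. If $U\neq0$ commutes with $r$ and $Y_sU\doteq UY_s$ for all $s$ on $D$, then $U\doteq B(c)$ for some $c$.*

*Proof.* On one triangle, the central elements $Y_i^N$ and $Y_1Y_2Y_3$ act as scalars. By Burnside's theorem, the monomials $Y_1^mY_2^n$ with $0\le m,n<N$ therefore span $\mathrm{End}(V_T)$. By cyclic symmetry this proves 1.

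Conjugation by $Y_1,Y_2,Y_3$ multiplies $Y_1^mY_2^n$ by $q^{2n},q^{-2m},q^{2(m-n)}$ respectively. Every triple in $\mathbb Z_N^3$ with sum zero occurs exactly once as $(n,-m,m-n)$. Taking tensor products, we see that the joint eigenspaces of the conjugations by the $Y_s$ decompose $\mathrm{End}(V)$ into lines, spanned by invertible monomials. The eigenvalues are $q^{2k(s)}$, where $k$ runs over the $\mathbb Z_N$-valued functions on the sides with sum zero on each triangle.

The line indexed by $k$ commutes with $X_a$ exactly when $k$ has sum zero over the sides on $a$. The functions with sum zero on every triangle and on every edge are the 1-cycles of the dual graph of $\lambda$. This graph is a deformation retract of $S$, so these are the functions $k(s)=s\cdot c$, each for a unique $c\in H$. Since eigenvalues multiply under products, 2 follows.

A cycle which vanishes on $D$ is supported on the dual graph of a union of polygons. That graph is a forest, so the cycle is zero. Hence the conjugations by the $Y_s$ with $s$ on $D$ already have distinct joint eigenvalues on the basis $\{B(c)\}$, which proves 3. $\square$

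Note that $B$ does not depend on the representative of $r$.

# 2 The elementary operators

Fix an isomorphism class of local representations of $\mathcal T_S$. A *chart* is any $\rho_\lambda$, with $\rho$ in this class and $\lambda\in\Lambda(S)$. By definition, any two charts admit an intertwiner.

A *step* is a pair of charts $(r,r')$ whose triangulations $\lambda,\lambda'$ are equal or differ by a flip at an edge $e$. Its *common sides* are the sides on the edges shared by $\lambda$ and $\lambda'$. Its *cut surface* is obtained by cutting $S$ along the shared internal edges, and is a union of polygons. For a common side $s$, put $Z_s=Y_s$ if $\lambda=\lambda'$, and $Z_s=f_s(X_e)Y_s$ otherwise.

**Definition 2.1.** An intertwiner $L$ for a step $(r,r')$ is *elementary* if

$$L\,Y'_s\,L^{-1}\doteq Z_s\qquad\text{for every common side }s.\tag{4}$$

We write $\mathscr E(r,r')$ for the set of elementary intertwiners up to scalars. It does not depend on the representatives.

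**Proposition 2.2.** *The set $\mathscr E(r,r')$ is non-empty, and each of its elements $L$ satisfies*

$$\mathscr E(r,r')=L\,B'(H),\qquad L\,B'(c)\doteq B(c)\,L\quad\text{for all }c\in H.\tag{5}$$

*Proof.* Let $\mathcal A\supseteq\mathcal T_{\lambda'}$ be the Chekhov-Fock algebra of the cut surface, triangulated by $\lambda'$. A representative of $r'$ gives a representation $\beta$ of $\mathcal A$ on $V'$. A representative of $r$, composed with (3) in the case of a flip, gives a representation $\alpha$ of $\mathcal A$ on $V$, with $\alpha(Y'_s)=Z_s$. On $\mathcal T_{\lambda'}$ they restrict to $r'$ and $r\circ\Phi_{\lambda\lambda'}$ respectively.

For a monomial $M\in\mathcal A$, define an endomorphism of $\mathrm{Hom}(V',V)$ by

$$\theta_M(L)=\alpha(M)\,L\,\beta(M)^{-1}.$$

Monomials commute up to scalars, and scalars cancel in this formula. So the $\theta_M$ commute with one another. They therefore preserve the space $I$ of vectors fixed by all the $\theta_{X'_a}$, where $a$ runs over the edges of $\lambda'$. The intertwiners are the invertible elements of $I$, so $I\neq0$ and $\dim V=\dim V'$.

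Let $L\in I$ be a common eigenvector of the $\theta_M$. Then $Z_sL\doteq LY'_s$ for all common sides $s$, so these $Y'_s$ preserve $\ker L$. Every triangle of $\lambda'$ has at least two common sides, hence $\ker L=0$ by Lemma 1.3(1). Thus $L$ is an elementary intertwiner.

Any other intertwiner has the form $LU$, with $U$ invertible and commuting with $r'$. It is elementary if and only if $UY'_s\doteq Y'_sU$ for all common sides. By Lemma 1.3(3), this means that $U\doteq B'(c)$ for some $c$.

Finally, let $U=L^{-1}B(c)L$, which commutes with $r'$. Conjugation by $Z_s$ multiplies $B(c)$ by $q^{2\,s\cdot c}$, because $B(c)$ commutes with $X_e$. By (4), $Y'_sU(Y'_s)^{-1}=q^{2\,s\cdot c}U$ for all common sides, and Lemma 1.3(3) gives $U\doteq B'(c)$. $\square$

**Lemma 2.3.** *Let $L\in\mathscr E(r,r')$. For every representative of $r$, there is a representative of $r'$ such that $L$ is an intertwiner on the cut surface, and hence on all its fusions.*

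*Proof.* Write $Z_s=u_s\,LY'_sL^{-1}$. Since $L$ intertwines $X'_a$, we have $\prod_{s\text{ on }a}u_s=1$ for every shared edge $a$. Put $u_s=1$ for the sides on $e'$. Then $Y'_s\mapsto u_sY'_s$ is a rescaling of the form (2), and it turns (4) into an equality. The remaining generator $X'_{e'}$ lies in $\mathcal T_{\lambda'}$, so it is already intertwined. $\square$

# 3 The elementary relations

A *path* from $r$ to $r'$ is a sequence of charts $\gamma=(r_0,\dots,r_n)$, with $n\geq1$, $r_0=r$ and $r_n=r'$, in which consecutive charts form steps. Put

$$\mathscr E(\gamma)=\{L_1\cdots L_n\mid L_i\in\mathscr E(r_{i-1},r_i)\}.$$

By Lemma 1.2, this set consists of intertwiners for $(r,r')$. Relation (5) lets us move the operators $B(c)$ through the factors, so every $L\in\mathscr E(\gamma)$ satisfies

$$\mathscr E(\gamma)=L\,B'(H),\qquad L\,B'(c)\doteq B(c)\,L.\tag{6}$$

**Proposition 3.1.** *The set $\mathscr E(\gamma)$ depends only on the ends of $\gamma$.*

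*Proof.* Let $\gamma$ and $\tilde\gamma$ be paths from $r$ to $r'$. Suppose first that $S$ is the fusion of a union of polygons $R$, and that the flips of both paths come from sequences of flips in $R$ with the same ends $\mu,\mu'$.

Fix a representative of $r$, and let $\zeta$ be the local representation of $\mathcal T_\mu$ which it defines. Take $L=L_1\cdots L_n\in\mathscr E(\gamma)$. By Lemma 2.3 we can choose representatives of $r_1,\dots,r_n$ in turn so that each $L_i$ is an intertwiner on $R$. Then $L$ is one too, and so

$$L\,Y'_s\,L^{-1}\doteq(\zeta\circ\Phi_{\mu\mu'})(Y'_s)\qquad\text{for every side $s$ on }\partial R.$$

The right-hand side does not involve the path. Hence, for $\tilde L\in\mathscr E(\tilde\gamma)$, the operator $L^{-1}\tilde L$ commutes with these $Y'_s$ up to scalars. It also commutes with $r'$, so it lies in $B'(H)$ by Lemma 1.3(3). Now (6) gives $\mathscr E(\gamma)=\mathscr E(\tilde\gamma)$.

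It follows that $\mathscr E(\gamma)$ is unchanged by the following replacements of a subpath, and by their inverses:

1. replace $(r_1,r_2,r_3)$ by $(r_1,r_3)$, if $r_2$ has the same triangulation as $r_1$ or as $r_3$;
2. replace a step $(r_1,r_1)$ by a path from $r_1$ to itself which follows one of the closed sequences of Theorem 1.1.

Indeed, in each case cutting along the edges which are not flipped leaves only triangles, squares and pentagons.

Moves of type 1 add or remove repetitions of a triangulation. They also exchange an intermediate chart for any other on the same triangulation: insert the new chart, then delete the old one. So they connect any two paths with the same ends and the same flips. By Theorem 1.1, the two types together connect any two paths with the same ends. $\square$

# 4 The general definition

Given isomorphic $\rho,\rho'$ and $\lambda,\lambda'\in\Lambda(S)$, choose a path $\gamma$ from $\rho_\lambda$ to $\rho'_{\lambda'}$ and set

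$$\mathscr L^{\rho\rho'}_{\lambda\lambda'}=\mathscr E(\gamma),\qquad c\cdot L=L\,B'(c).$$

By Proposition 3.1 the choice of $\gamma$ does not matter. For instance, a sequence of flips $\lambda=\lambda_0,\dots,\lambda_n=\lambda'$ gives the path

$$(\rho_{\lambda_0},\dots,\rho_{\lambda_n},\rho'_{\lambda_n}).\tag{7}$$

**Theorem 4.1** (Existence Theorem). *These sets and actions have the four properties stated in the Introduction.*

*Proof.* INTERTWINING was noted in Section 3.

ACTION: $B'$ is an injective homomorphism, so the formula defines a free action. It is transitive by (6).

COMPOSITION PROPERTY: concatenation of paths shows that $LM\in\mathscr L^{\rho\rho''}_{\lambda\lambda''}$. By (6),
$$L\,B'(c)\,M\,B''(d)\doteq LM\,B''(c+d).$$

FUSION PROPERTY: a path of the form (7) from $\eta_\mu$ to $\eta'_{\mu'}$ fuses to a path from $\rho_\lambda$ to $\rho'_{\lambda'}$. For each step, an intertwiner on $R$ is an intertwiner on $S$, and condition (4) is the same on both surfaces. Hence $\mathscr L^{\eta\eta'}_{\mu\mu'}\subseteq\mathscr L^{\rho\rho'}_{\lambda\lambda'}$. Moreover $s\cdot c=s\cdot\pi_*(c)$ for every side $s$, so the operator $B'(c)$ of $R$ is the operator $B'(\pi_*(c))$ of $S$. $\square$

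**Theorem 4.2** (Uniqueness Theorem). *Let $\{\mathscr M^{\rho\rho'}_{\lambda\lambda'}\}$ be a collection of non-empty sets of intertwiners up to scalars, indexed in the same way. Suppose that it is closed under composition, and that $\mathscr M^{\eta\eta'}_{\mu\mu'}\subseteq\mathscr M^{\rho\rho'}_{\lambda\lambda'}$ in the situation of the Fusion property. Then $\mathscr L^{\rho\rho'}_{\lambda\lambda'}\subseteq\mathscr M^{\rho\rho'}_{\lambda\lambda'}$ for all regular $\rho,\rho'$.*

*Proof.* Because the collection is closed under composition, it suffices to treat an elementary intertwiner $L$ for one step of (7). Let $R$ be the cut surface of this step, and choose representatives as in Lemma 2.3.

If the step is a flip, $R$ has exactly two triangulations, and the two representatives form a local representation $\eta=\eta'$ of $\mathcal T_R$ from which $\rho$ is obtained by fusion. For the last step, $R$ has one triangulation, and the representatives are isomorphic local representations $\eta,\eta'$ from which $\rho,\rho'$ are obtained by fusion.

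In both cases $L$ is an intertwiner on $R$. Since $H_1(R;\mathbb Z_N)=0$, Lemma 1.3(2) shows that it is the only one up to scalars. So $L$ belongs to the set which $\mathscr M$ assigns on $R$, and therefore to the set which it assigns on $S$. $\square$

*Remark* 4.3. By Theorem 4.2 and a comparison of cardinalities, our sets are those of [Maz16]. By (6) and Lemma 1.3(2), the elements of $\mathscr L^{\rho\rho'}_{\lambda\lambda'}$ form a basis, up to scalars, of the space of all intertwining maps $V'_{\lambda'}\to V_\lambda$, invertible or not.

# A Denominators

We first determine when regularity can fail. Since $(-q)^N=-1$, we have

$$\prod_{k=0}^{N-1}(1+q^{2k+1}x)=1+x^N.$$

Also, if $s,t$ are adjacent sides of the square and $f_s(x)=1+qx$, then $Y_sX_e=q^2X_eY_s$, and (3) gives

$$Y'_sY'_t\mapsto(1+qX_e)(1+q^{-1}X_e^{-1})^{-1}Y_sY_t=qX_eY_sY_t.\tag{8}$$

**Lemma A.1.** *Suppose that $r,r'$ admit an intertwiner, that their triangulations differ by a flip at $e$, and that $x_e=-1$. Then the component of $S$ containing $e$ is a thrice-punctured sphere, and $\Phi_{\lambda\lambda'}$ sends monomials to monomials.*

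*Proof.* The operator $X_e$ is conjugate to $q^2X_e$, so its spectrum consists of all the $N$-th roots of $-1$. Hence none of the operators $1+q^{2k+1}X_e^{\pm1}$ is invertible.

Suppose that a side of the square, lying on the edge $a$, is not glued to an adjacent side. Then $\Phi_{\lambda\lambda'}(X'_a)\doteq g^{\pm1}X_a$, where $g$ is a product of one or two of these binomials. Write $\Phi_{\lambda\lambda'}(X'_a)=PQ^{-1}$ with $r(Q)$ invertible. Then $r(P)$ is invertible too, because $r'(X'_a)$ is. But $P\doteq gX_aQ$ or $gP\doteq X_aQ$, so $r(g)$ is invertible, a contradiction.

So the four sides are glued in adjacent pairs, which gives a thrice-punctured sphere. The last assertion follows from (8). $\square$

*Proof of Lemma 1.2.* Let $\mathcal O_r$ be the ring of fractions $Pz^{-1}$, where $P,z\in\mathcal T_\lambda$, $z$ is central and $r(z)$ is invertible. The representation $r$ extends to $\mathcal O_r$. Let $L$ be an intertwiner for a flip, with coordinate change $\Phi$. Then $\Phi(\mathcal T_{\lambda'})\subseteq\mathcal O_r$. Indeed, if $x_e\neq-1$, each binomial in a denominator divides the central element $1+X_e^{\pm N}$. If $x_e=-1$, there are no denominators.

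Let $z'\in\mathcal T_{\lambda'}$ be central with $r'(z')$ invertible, and write $\Phi(z')=Pz^{-1}$ as above. Then $P$ is central and $r(P)$ is invertible, so $\Phi(z')^{-1}\in\mathcal O_r$. Thus $\Phi(\mathcal O_{r'})\subseteq\mathcal O_r$, and the intertwining relation holds on all of $\mathcal O_{r'}$. In this form it is preserved by composition. The first argument also gives $\Phi^{-1}(\mathcal T_\lambda)\subseteq\mathcal O_{r'}$, because $x'_{e'}=x_e^{-1}$. Hence $L^{-1}$ is an intertwiner. $\square$

*Proof of Theorem 4.1 without regularity.* Call a flip *singular* if $x_e=-1$. For such a flip, replace the pair of functions $\bigl(1+qx,\ (1+qx^{-1})^{-1}\bigr)$ in (3) by

$$(1,\ q^{-1}x)\qquad\text{or}\qquad(qx,\ 1),$$

its leading terms at $0$ and at $\infty$. Either choice defines a monomial isomorphism between the algebras of the cut surface. Both send $Y'_sY'_t$ to $qX_eY_sY_t$ as in (8), so by Lemma A.1 both restrict to $\Phi_{\lambda\lambda'}$ on $S$.

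Every flip of the thrice-punctured sphere joins the triangulation without self-folded triangles to one of the other three. Use the first pair when $\lambda$ has no self-folded triangle on this component, and the second pair otherwise. The maps attached to a singular flip and to its reverse are then inverse to each other.

Proposition 2.2 and Lemma 2.3 are unchanged. They use only that $\alpha$ is a representation extending $r\circ\Phi_{\lambda\lambda'}$, with $\alpha(Y'_s)=f_s(X_e)Y_s$. The proof of Lemma 1.2 applies to the new maps, which have no denominators.

In Proposition 3.1 we need the coordinate changes on $R$ to agree before and after a move. The sphere has only two triangles, so a singular flip lies in no pentagon, and it takes place in a square component of $R$. Being singular is unaffected by reversal, by a change of chart on the same triangulation, and by flips in other components. So the only maps used on this square are our two mutually inverse ones, and the composites agree.

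Finally, a flip is singular exactly when its fusion is, and then the same pair is used for both. The proof of Theorem 4.1 now applies as written. $\square$

*Remark* A.2. Regularity cannot be dropped from Theorem 4.2. Interchanging the two pairs above gives a second collection satisfying Theorem 4.1. For a singular flip it changes $Z_s$, on the sides of the square, by a factor proportional to $X_e^{\pm1}$. If $N>1$, the two sets assigned to this flip are therefore disjoint.

# References

[BB18] S. Baseilhac and R. Benedetti, *On the quantum Teichmüller invariants of fibred cusped 3-manifolds*, Geom. Dedicata 197 (2018); arXiv:1704.05667.

[BBL07] H. Bai, F. Bonahon and X. Liu, *Local representations of the quantum Teichmüller space*, arXiv:0707.2151.

[BL07] F. Bonahon and X. Liu, *Representations of the quantum Teichmüller space and invariants of surface diffeomorphisms*, Geom. Topol. 11 (2007), 889–937.

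[CF99] L. Chekhov and V. Fock, *A quantum Teichmüller space*, Theoret. and Math. Phys. 120 (1999), 1245–1259.

[FST08] S. Fomin, M. Shapiro and D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008), 83–146.

[GY26] S. Garoufalidis and T. Yu, *A relation between the Baseilhac–Benedetti and the Bonahon–Liu–Wong–Yang invariants*, arXiv:2601.03554.

[Hat91] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991), 189–194.

[Ish25] T. Ishibashi, *Cyclic quantum Teichmüller theory*, arXiv:2501.02316; correction, arXiv:2610.23572.

[Kas98] R. Kashaev, *Quantization of Teichmüller spaces and the quantum dilogarithm*, Lett. Math. Phys. 43 (1998), 105–115.

[Liu09] X. Liu, *The quantum Teichmüller space as a noncommutative algebraic object*, J. Knot Theory Ramifications 18 (2009), 705–726.

[Maz16] F. Mazzoli, *Intertwining operators of the quantum Teichmüller space*, arXiv:1610.06056.

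[Pen87] R. Penner, *The decorated Teichmüller space of punctured surfaces*, Comm. Math. Phys. 113 (1987), 299–339.
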